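# A short proof that dense multilinear varieties contain low-codimensional subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milićević proved that a multilinear variety of density $c$ in a product of $k$ vector spaces over $\mathbb F_p$ contains a variety cut out by $O_k(\log_p c^{-1}+1)$ multilinear forms. We give a self-contained one-page proof that uses only linear algebra and averaging. In a separate section, we show that the method also applies to arbitrary polynomial systems of bounded degree and gives the constant $k^{O(k)}$.

## 1. Introduction

Let $G_1,\dots,G_k$ be finite-dimensional vector spaces over a finite field $\mathbb F_q$. For $I\subseteq[k]$, write $G_I=\prod_{i\in I}G_i$ and $x_I=(x_i)_{i\in I}$, and put $G=G_{[k]}$. We write $\mu(X)$ for the density of a set $X$ in its ambient space.

A *multilinear variety* is the common zero set in $G$ of a family of multilinear forms $f\colon G_I\to\mathbb F_q$, where the nonempty set $I\subseteq[k]$ may depend on $f$. It has *codimension at most $n$* if it can be defined by at most $n$ such forms. We also regard a variety in $G_I$ as a variety in $G$, with the same equations and the same density.

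**Theorem 1** (Milićević [1, Theorem 2]). *For every $k$ there is a constant $K(k)$, independent of the field, such that every multilinear variety $V\subseteq G$ of density at least $c>0$ contains a multilinear variety of codimension at most $K(k)(\log_q c^{-1}+1)$.*

### Previous work

Bounds polynomial in $\log_q c^{-1}$ follow from the work of Milićević [2] and Janzer [3] on partition rank and analytic rank. A quasi-linear bound follows from the work of Moshkovitz and Zhu [4].

The linear bound, which is optimal up to the constant, was proved in [1] for prime fields. Chen and Ye [5] observed that the same proof works over every finite field. Theorem 1 also follows from their theorem that partition rank is linear in analytic rank, but their proof uses Theorem 1 as an input. To my knowledge, the argument of [1] is the only previous proof.

That argument approximates $V$ from outside by a variety with few equations. It shows that the approximation becomes exact on a lower-order variety over which *every* fibre of $V$, in *every* direction, is dense. Most of the work goes into constructing this lower-order variety, in four stages:

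1. choose a slice in which few points have sparse fibres;
2. prove, by a separate induction, a lemma on iterated directional convolutions;
3. use the resulting parallelepipeds to pass from most fibres to all fibres;
4. repeat this in each direction and make the resulting varieties compatible.

### What is new

Our proof never needs all fibres to be dense. It has no convolution lemma, no parallelepiped argument and no compatibility step.

Instead we use one observation. For many $a\in G$, the map $\Phi$ defining $V$ satisfies $\Phi(x+a)=\Phi(x)$ on a low-codimensional variety $Z_a$. A point at which $\Phi$ takes a rare value can therefore lie in only a few of the $Z_a$. Intersecting with $k$ random $Z_a$ makes the error of the outer approximation so small that it must be empty.

The other ingredients are standard, and we prove them where they are used.

- Outer approximation by random linear combinations is [2, Lemma 12], and the idea goes back to Razborov [6].
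- Lemma 2 below is an easy case of Warning's second theorem [7]. Similar counts appear in [2, Lemma 11] and in the last claim of [1].
- Intersecting a few random sets is a form of dependent random choice [8], which [1] uses with a single slice.
- Partial evaluations at a point of a variety also appear, for another purpose, in [5, §2].

Section 2 contains the whole proof of Theorem 1. Section 3, which that proof does not need, gives an extension to polynomial systems and a better constant.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $W\subseteq G$ be a multilinear variety of codimension at most $n$, and let $\Phi\colon G\to\mathbb F_q^h$ be a multilinear map. If $D=\{x\in W:\Phi(x)\ne0\}$ is nonempty, then $\mu(D)\ge q^{-k(n+1)}$.*

*Proof.* Take a point of $D$ and vary only its $i$th coordinate. The values that keep the point in $W$ form a subspace $L\le G_i$ of codimension at most $n$. On $L$, the map $\Phi$ is linear and not identically zero. So at least $(1-1/q)|L|\ge q^{-n-1}|G_i|$ values keep the point in $D$.

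Now start from one point of $D$ and re-choose its coordinates $1,\dots,k$ in turn, staying in $D$. Different sequences of choices end at different points, which gives the bound. ∎

*Proof of Theorem 1.* We use induction on $k$. For $k=1$, the set $V$ is a subspace of codimension at most $\log_q c^{-1}$.

Let $k\ge2$. Grouping the defining forms according to $I$ writes $V$ as an intersection of fewer than $2^k$ varieties, each of density at least $c$. Those with $I\neq[k]$ are handled by induction. So we may assume that $V=\{\Phi=0\}$ for a single multilinear map $\Phi\colon G\to\mathbb F_q^h$.

Put $r=\lceil\log_q c^{-1}\rceil+k$, so that $\mu(V)\ge 2^kq^{-r}$. It suffices to find a variety $W\subseteq V$ of codimension $O_k(r)$.

**Step 1: many translations preserve $\Phi$ on a low-codimensional variety.** For $a\in G$ and $\emptyset\ne I\subsetneq[k]$, consider the slice

$$V_{a,I}=\{x_I\in G_I:\ \Phi(x_I,a_{[k]\setminus I})=0\}.$$

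For fixed $I$, the parallel slices partition $V$. Hence the points $a\in V$ with $\mu(V_{a,I})<q^{-r}$ form a set of density at most $q^{-r}$ in $G$. Discarding these points for each of the $2^k-2$ sets $I$ leaves a set $A\subseteq V$ with $\mu(A)\ge q^{-r}$.

For $a\in A$, apply the induction hypothesis to every slice $V_{a,I}$, and let $Z_a\subseteq G$ be the intersection of the resulting varieties. Then $Z_a$ has codimension at most $m$, for an integer $m=O_k(r)$ independent of $a$. By multilinearity,

$$\Phi(x+a)=\sum_{I\subseteq[k]}\Phi(x_I,a_{[k]\setminus I})=\Phi(x)\qquad\text{for all }a\in A,\ x\in Z_a. \tag{1}$$

Indeed, the term $I=\emptyset$ vanishes because $a\in V$, and the terms with $\emptyset\ne I\subsetneq[k]$ vanish because $x\in Z_a$.

**Step 2: approximate $V$ and intersect with $k$ of these varieties.** Put $s=k(r+km+1)+1$. A uniformly random linear map $\pi\colon\mathbb F_q^h\to\mathbb F_q^s$ sends any given nonzero vector to zero with probability $q^{-s}$. So we can fix $\pi$ such that

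$$E=\{x\in G:\ \pi\Phi(x)=0,\ \Phi(x)\ne0\}$$

has density at most $q^{-s}$.

If $x\in E\cap Z_a$, then $x+a\in E$ by (1). Thus each $x\in E$ lies in $Z_a$ for at most $|E|$ elements $a\in A$, that is, for a proportion at most $q^{r-s}$ of them.

Choose $a_1,\dots,a_k\in A$ independently and uniformly, and set

$$W=\{\pi\Phi=0\}\cap Z_{a_1}\cap\dots\cap Z_{a_k}.$$

This is a multilinear variety of codimension at most $n=s+km=O_k(r)$. We have $W\setminus V\subseteq E$, and each point of $E$ lies in $W$ with probability at most $q^{k(r-s)}$. So for some choice of $a_1,\dots,a_k$,

$$\mu(W\setminus V)\ \le\ q^{-s}\,q^{k(r-s)}\ =\ q^{-k(n+1)-1}, \tag{2}$$

where the equality follows from the choice of $s$. By Lemma 2, the set $W\setminus V$ is empty. ∎

## 3. Polynomial systems and an explicit constant

The derivation of (2) used only the density of $A$, the number of equations of each $Z_a$, and the identity $\Phi(x+a)=\Phi(x)$ on $Z_a$. Since taking differences lowers the degree of any polynomial, the method applies beyond multilinear maps. In place of Lemma 2 we use the following classical result.

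**Warning's second theorem** [7]. *If $n$ polynomials of degree at most $d$ have a common zero in $\mathbb F_q^N$, then their common zero set has density at least $q^{-dn}$.*

For a polynomial map $P=(P_1,\dots,P_h)\colon\mathbb F_q^N\to\mathbb F_q^h$, let $T(P)$ be the linear span of all translates $P_j(\,\cdot+a)$. Call a zero $z$ of $P$ *$n$-covered* if there are at most $n$ polynomials in $T(P)$ whose common zero set $W$ satisfies $z\in W\subseteq\{P=0\}$.

**Theorem 3.** *Let $C_d=3^d\,d!\,(d+1)!-1$. If $P$ has degree at most $d$ and $r\ge1$ is an integer, then the zeros of $P$ that are not $C_dr$-covered form a set of density less than $q^{-r}$ in $\mathbb F_q^N$.*

*Proof.* We use induction on $d$. For $d=0$, the zero set is empty or the whole space, and no equations are needed.

Let $d\ge1$ and $V=\{P=0\}$. Suppose that the set $B\subseteq V$ of points that are not $C_dr$-covered has density at least $q^{-r}$.

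The map $\Delta_aP(x)=P(x+a)-P(x)$ has degree at most $d-1$, and $T(\Delta_aP)\subseteq T(P)$. The pairs $(z,a)$ with $z,z+a\in B$ have density at least $q^{-2r}$, and each satisfies $\Delta_aP(z)=0$. Put $m=3C_{d-1}r$. By induction, the pairs $(z,a)$ for which $z$ is a zero of $\Delta_aP$ that is not $m$-covered (with respect to $\Delta_aP$) have density less than $q^{-3r}$.

Since $q^{-2r}-q^{-3r}\ge q^{-3r}$, averaging gives a point $z\in B$ and a set $A$ of density at least $q^{-3r}$ with the following property. For each $a\in A$, there is a set $Z_a\ni z$, cut out by at most $m$ members of $T(P)$, on which $P(x+a)=P(x)$.

Run Step 2 as far as (2), with $P,d,3r$ in place of $\Phi,k,r$. It gives a set

$$W=\{\pi P=0\}\cap Z_{a_1}\cap\dots\cap Z_{a_d}$$

that contains $z$, is cut out by at most $n$ members of $T(P)$, and satisfies $\mu(W\setminus V)<q^{-d(n+1)}$. Here

$$n=d(3r+dm+1)+1+dm\le\big(3d(d+1)C_{d-1}+4d+1\big)r\le C_dr.$$

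The last inequality holds because $C_d+1=3d(d+1)(C_{d-1}+1)$ and $4d+2\le3d(d+1)$.

Suppose that $y\in W\setminus V$, and choose $j$ with $P_j(y)\ne0$. Add the equation $P_j(x)=P_j(y)$ to the equations of $W$. The new system has the solution $y$, and all its solutions lie in $W\setminus V$. Warning's theorem gives $\mu(W\setminus V)\ge q^{-d(n+1)}$, which is impossible. Thus $z\in W\subseteq V$, contradicting $z\in B$. ∎

The inductions in [1] and in Section 2 each lose a factor exponential in $k$ at arity $k$, and so give $K(k)=2^{O(k^2)}$. Theorem 3 lets us pay this factor only once.

**Corollary 4.** *Theorem 1 holds with $K(k)=6^k\,k!\,(k+1)!$.*

*Proof.* Let $P$ list the forms defining $V$. Apply Theorem 3 with $d=k$ and $r=\lfloor\log_qc^{-1}\rfloor+1$. Since $\mu(V)\ge q^{-r}$, some $z\in V$ is covered by polynomials $f_1,\dots,f_n\in T(P)$ with $n\le C_kr$. Each $f_j$ is affine in each of the $k$ vector variables and vanishes at $z$. Hence

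$$f_j(z+x)=\sum_{\emptyset\ne I\subseteq[k]}f_{j,I}(x_I)$$

for some multilinear forms $f_{j,I}$. These forms define a multilinear variety $W$ of codimension at most $2^kC_kr\le K(k)(\log_qc^{-1}+1)$.

Let $x\in W$. For $J\subseteq[k]$, let $x^J$ agree with $x$ on $J$ and be zero elsewhere. Every $f_j$ vanishes at $z+x^J$, so $z+x^J\in V$. If $g\colon G_I\to\mathbb F_q$ is a defining form of $V$, then writing $x_i=(z_i+x_i)-z_i$ and expanding gives

$$g(x_I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,g\big((z+x^J)_I\big)=0.$$

Therefore $W\subseteq V$. ∎

## References

[1] L. Milićević, *Low-codimensional subvarieties inside dense multilinear varieties*, arXiv:2512.14529 (2025).

[2] L. Milićević, *Polynomial bound for partition rank in terms of analytic rank*, Geom. Funct. Anal. 29 (2019), 1503–1530.

[3] O. Janzer, *Polynomial bound for the partition rank vs the analytic rank of tensors*, Discrete Analysis 2020:7.

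[4] G. Moshkovitz and D. G. Zhu, *Quasi-linear relation between partition and analytic rank*, arXiv:2211.05780 (2022).

[5] Q. Chen and K. Ye, *Partition rank and analytic rank over finite field*, arXiv:2611.30721 (2026).

[6] A. A. Razborov, *Lower bounds on the size of bounded depth circuits over a complete basis with logical addition*, Math. Notes 41 (1987), 333–338.

[7] E. Warning, *Bemerkung zur vorstehenden Arbeit von Herrn Chevalley*, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76–83.

[8] J. Fox and B. Sudakov, *Dependent random choice*, Random Structures Algorithms 38 (2011), 68–99.
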